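\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\VV}{\mathbb{V}_\kappa}
\newcommand{\dn}{\partial_{\mathbf{n}}}

\begin{document}

\title{A Direct Galerkin Approach for the Cahn--Hilliard Equation
with the Liu--Wu Dynamic Boundary Condition:\\
A Short Proof of Global Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Liu--Wu model couples a Cahn--Hilliard equation in a bounded domain with a
second one on the boundary, and conserves the bulk and surface masses separately.
We give a short proof of the theorem of Liu and Wu on existence and uniqueness of
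global weak and strong solutions, with all the regularity that it asserts.
After the chemical potentials are eliminated, one Galerkin scheme on affine
subspaces through the initial datum yields both kinds of solutions, with or without
surface diffusion. It needs two a priori estimates and one passage to the limit.
The proof also uses fewer hypotheses. There is no geometric condition on the domain,
and for strong solutions the potentials need satisfy neither a growth condition nor
a bulk/surface compatibility condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Phase separation in a binary mixture is commonly described by the Cahn--Hilliard
equation \cite{CH58}. When the mixture is confined, the wall of the container can
carry its own free energy and its own dynamics. This leads to dynamic boundary
conditions, for which we refer to the survey \cite{Wu22}.

Let $\Omega\subset\mathbb{R}^d$ ($d=2,3$) be a bounded domain with smooth boundary
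$\Gamma$ and outer unit normal $\mathbf{n}$, and let $T\in(0,+\infty)$. For a wall
that exchanges no mass with the bulk, Liu and Wu \cite{LW19} derived the system
\begin{equation}\label{CH}
\left\{
\begin{aligned}
&\phi_t=\Delta\mu, &&\text{in }\Omega\times(0,T),\\
&\psi_t=\Delta_\Gamma\mu_\Gamma,\quad \dn\mu=0,\quad \phi|_\Gamma=\psi,
   &&\text{on }\Gamma\times(0,T),\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0),
\end{aligned}
\right.
\end{equation}
in which the bulk and surface chemical potentials are
\begin{equation}\label{mu}
\mu=-\Delta\phi+F'(\phi),\qquad
\mu_\Gamma=-\kappa\Delta_\Gamma\psi+\psi+\dn\phi+G'(\psi).
\end{equation}
Here $F$ and $G$ are the bulk and surface potentials, $\Delta_\Gamma$ is the
Laplace--Beltrami operator, and $\kappa\ge0$ measures the surface diffusion.
The associated free energy is
\[
E(\phi,\psi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)\dd x
+\int_\Gamma\Big(\frac\kappa2|\nabla_\Gamma\psi|^2+\frac12\psi^2+G(\psi)\Big)\dd S.
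\]

The main analytical result of \cite{LW19} is that \eqref{CH}--\eqref{mu} has unique
global weak and strong solutions (Theorem 3.1 there for $\kappa>0$, Theorem 3.2 for
$\kappa=0$). The original proof adds viscous terms, develops an $L^p$-theory for the
linearized viscous system through a parabolic Dirichlet--Neumann map, applies the
contraction principle, and removes the viscosity by a chain of seven estimates.
Weak solutions require an approximation of the initial datum as well. The case
$\kappa=0$ is reached by letting $\kappa\to0^+$, under a geometric condition
on $\Omega$.

Several other constructions are now available. Garcke and Knopf \cite{GK20}
identified the gradient flow structure of the problem and used implicit time
discretization to obtain solutions in a weaker sense, for all $\kappa\ge0$ and
without the geometric condition. Knopf and Lam \cite{KL20} extended that method and
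proved $L^2(0,T;H^2)$-regularity. These two papers are the closest to the present
one. Metzger \cite{Me21} obtained weak solutions as limits of a fully discrete finite
element scheme. Colli, Fukao and Wu \cite{CFW20} constructed weak and strong
solutions for $\kappa>0$ and possibly nonsmooth potentials, with $G$ dominating $F$,
by successive limits in a time step, a Yosida parameter and viscosity coefficients.
See \cite{CFS22,LvW25} for the limit $\kappa\to0^+$ with such potentials.
The usual Galerkin method meets an obstacle: $\psi$ is the trace of $\phi$, whereas
$\mu_\Gamma$ is not the trace of $\mu$, so the natural test spaces for \eqref{CH} and
\eqref{mu} differ. Indeed, a suitable Galerkin scheme appeared to be unavailable in
\cite{LW19}, and Knopf and Stange \cite{KS24} apply one only to a system with Robin
couplings, from which \eqref{CH} is recovered by further limits.

The aim of this paper is to show that a Galerkin scheme does apply directly, and that
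it gives the whole theorem, strong solutions included. Write $u=(\phi,\psi)$ and
$u_0=(\phi_0,\psi_0)$. The argument has three steps.
\begin{itemize}
\item[(i)] We discretize the gradient flow equation of \cite{GK20}, which contains no
chemical potential, on affine spaces $u_0+Z_n$, where $Z_n$ consists of pairs with
zero masses. Every approximate solution then starts exactly at $u_0$ and has exactly
the right masses. Its initial velocity is bounded by the Cauchy--Schwarz inequality,
so no special basis and no preparation of the datum are needed.
\item[(ii)] We recover $\mu$ and $\mu_\Gamma$ only after passing to the limit.
Thus no estimate of a chemical potential, a normal derivative or a second spatial
derivative is needed for the approximations. Spatial regularity follows at each fixed
time from scalar elliptic theory.
\item[(iii)] For strong solutions, comparison with a linear elliptic problem gives an
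$L^\infty$-bound that is independent of the growth of $F$ and $G$. One fixed
truncation then covers general potentials, without another limit.
\end{itemize}

Most of the individual tools are known. The recovery of the chemical potentials is
that of \cite{GK20} and \cite[Section 3.1]{KL20}. The two a priori estimates and the
uniqueness argument are the standard ones for semiconvex gradient flows
(cf.\ \cite{Br73}), and they occur in \cite{LW19}, as does the bootstrap for the
nonlinear terms. Step (iii) adapts the $L^1$-estimate of the nonlinearity in
\cite{KNP95,MZ05} and the use of the elliptic maximum principle in \cite{MZ05}.
Our contribution is the scheme in (i) and the way these tools are combined. No result
of the papers just cited is assumed, nor is any existence theorem for
infinite-dimensional evolution equations. We do not discuss singular potentials or
the separate results of \cite{LW19} on long-time behavior.

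Section 2 fixes the setting and states the theorem. Section 3 contains three lemmas
in which time plays no role. The theorem is proved in Section 4.

\section{Mathematical Setting}

\subsection{Assumptions}

We use the following hypotheses, which are those of \cite{LW19}.
\begin{itemize}
\item[(\textbf{A1})] $F,G\in C^4(\mathbb{R})$.
\item[(\textbf{A2})] There is $L\ge0$ such that $F,\,G,\,F'',\,G''\ge-L$ on
$\mathbb{R}$.
\item[(\textbf{A3})] There are $C>0$ and $p,q\in[0,+\infty)$ such that
\[
|F''(y)|\le C(1+|y|^p),\qquad |G''(y)|\le C(1+|y|^q),\qquad\forall\,y\in\mathbb{R},
\]
where $p=2$ if $d=3$, and $q=0$ if $\kappa=0$.
\end{itemize}

\subsection{Preliminaries}

We work with pairs consisting of a function in $\Omega$ and a function on $\Gamma$.
Products, inequalities and positive parts of pairs are taken componentwise. Set
\[
\cL^p=L^p(\Omega)\times L^p(\Gamma),\qquad \cH^s=H^s(\Omega)\times H^s(\Gamma),
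\]
and let $(\cdot,\cdot)$ be the inner product of $\cH:=\cL^2$. For $s\ge1$, let
$\VV^s$ be the space of pairs $(\phi,\psi)$ with $\psi=\phi|_\Gamma$ that belong to
$\cH^s$ if $\kappa>0$, and to $H^s(\Omega)\times H^{s-\frac12}(\Gamma)$ if
$\kappa=0$. Note that $\VV^2\hookrightarrow\cL^\infty\cap\cH^1$.
For $u=(\phi,\psi)$ and $v=(\zeta,\eta)$, put $f(u)=(F'(\phi),G'(\psi))$,
$f'(u)=(F''(\phi),G''(\psi))$ and
\begin{align*}
a(u,v)&=\int_\Omega\nabla\phi\cdot\nabla\zeta\,\dd x
 +\int_\Gamma(\kappa\nabla_\Gamma\psi\cdot\nabla_\Gamma\eta+\psi\eta)\,\dd S,\\
b(u,v)&=\int_\Omega\nabla\phi\cdot\nabla\zeta\,\dd x
 +\int_\Gamma\nabla_\Gamma\psi\cdot\nabla_\Gamma\eta\,\dd S.
\end{align*}
We give $V:=\VV^1$ the equivalent Hilbert norm $\|v\|_V=a(v,v)^{1/2}$.
The embedding $V\hookrightarrow\cH$ is dense and compact for every $\kappa\ge0$.
Since truncation commutes with the trace, $V$ is stable under taking positive parts
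and $V\cap\cL^\infty$ is dense in $V$.

\medskip
\noindent\textbf{The mass constraints.}
Let $K$ be the finite-dimensional space of locally constant pairs, let $P$ be the
orthogonal projection of $\cH$ onto $K$, and set
\[
V_0=\{v\in V:\ Pv=0\}.
\]
If $\Gamma$ is connected, $Pv$ is just the pair of mean values of $v$.
The subspace $P(V\cap\cL^\infty)$ is dense in $K$, hence equal to $K$. We can
therefore fix a linear map
\[
R:K\to V\cap\cL^\infty\quad\text{with}\quad PR\xi=\xi,\quad\forall\,\xi\in K.
\]
Then $I-RP$ is a continuous projection of $V$ onto $V_0$ that preserves boundedness.
In particular, $V_0\cap\cL^\infty$ is dense in $V_0$.

\medskip
\noindent\textbf{The dual norm.}
We regard $\cH$ as a subspace of $(\cH^1)^*$ and write $\langle\cdot,\cdot\rangle$
for the duality with $\cH^1$. Let $Y=\{g\in(\cH^1)^*:\ g|_K=0\}$. By Poincar\'e's
inequality and the Riesz theorem, each $g\in Y$ determines a unique
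$Ng\in\cH^1\cap\ker P$ with
\[
b(Ng,w)=\langle g,w\rangle,\qquad\forall\,w\in\cH^1.
\]
The inner product $(g_1,g_2)_*=b(Ng_1,Ng_2)=\langle g_1,Ng_2\rangle$ makes $Y$ a
Hilbert space. Its norm $\|g\|_*$ is equivalent to $\|g\|_{(\cH^1)^*}$ and to
$\|Ng\|_{\cH^1}$. We have $V_0\subset Y$, and for $v\in V_0$, $g\in Y$, $w\in\cH^1$,
\begin{equation}\label{dual}
(g,v)_*=(Ng,v),\qquad |(w,v)|=|b(w,Nv)|\le b(w,w)^{\frac12}\|v\|_*.
\end{equation}
The embedding of $V_0$ into $\ker P\subset\cH$ is compact, and that of $\ker P$ into
$Y$ is continuous and injective. Hence Ehrling's lemma gives
$\Lambda=\Lambda(\Omega,\kappa,L)\ge0$ such that
\begin{equation}\label{ehr}
2L\|v\|_{\cH}^2\le\|v\|_V^2+\Lambda\|v\|_*^2,\qquad\forall\,v\in V_0.
\end{equation}

\medskip
\noindent\textbf{Scalar elliptic theory.}
We use the following classical facts (see \cite{LM72}). In each of them, the norm in
the conclusion is bounded by a constant times the sum of the norms in the hypotheses.
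\begin{itemize}
\item[(E1)] If $\phi\in H^j(\Omega)$ for an integer $j\ge1$ and
$\Delta\phi\in L^2(\Omega)$, then $\dn\phi\in H^{j-\frac32}(\Gamma)$, and Green's
formula holds for all test functions in $H^1(\Omega)$.
\item[(E2)] Let $s\ge0$, $\phi\in H^1(\Omega)$ and $\Delta\phi\in H^s(\Omega)$.
If $\phi|_\Gamma\in H^{s+\frac32}(\Gamma)$, or if
$\dn\phi+c\phi|_\Gamma\in H^{s+\frac12}(\Gamma)$ with $c\in\{0,1\}$, then
$\phi\in H^{s+2}(\Omega)$.
\item[(E3)] Let $s\ge-1$ and $c\ge0$. If $\psi\in H^1(\Gamma)$ and
$-\Delta_\Gamma\psi+c\psi\in H^s(\Gamma)$, then $\psi\in H^{s+2}(\Gamma)$.
\end{itemize}

\subsection{Main result}

Write $m=(\mu,\mu_\Gamma)$ and set
\[
(r_1,r_2,r_3)=(3,5,3)\ \text{ if }\kappa>0,\qquad
(r_1,r_2,r_3)=\big(\tfrac52,\tfrac72,2\big)\ \text{ if }\kappa=0.
\]
The next two notions of solution are those of \cite[Definitions 3.1, 3.2]{LW19}.

\begin{definition}\label{defweak}
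A pair $u$ is a weak solution of \eqref{CH}--\eqref{mu} on $[0,T]$ if
\begin{gather*}
u\in L^\infty(0,T;V)\cap L^2(0,T;\VV^{r_1}),\\
u_t\in L^2(0,T;(\cH^1)^*),\qquad m\in L^2(0,T;\cH^1),
\end{gather*}
the identities \eqref{mu} hold almost everywhere, $u(0)=u_0$, the masses
$\int_\Omega\phi\,\dd x$ and $\int_\Gamma\psi\,\dd S$ are constant in time, and
\begin{align}
&\langle u_t,w\rangle+b(m,w)=0,
  &&\forall\,w\in\cH^1,\ \text{for a.e. }t\in(0,T),\label{weak}\\
&E(u(t))+\int_0^tb(m,m)\,\dd\tau\le E(u_0),
  &&\forall\,t\in[0,T].\label{enin}
\end{align}
\end{definition}

\begin{definition}\label{defstrong}
A weak solution is a strong solution if
\begin{align*}
&u\in L^\infty(0,T;\VV^{r_1})\cap L^2(0,T;\VV^{r_2}),\\
&u_t\in L^\infty(0,T;(\cH^1)^*)\cap L^2(0,T;V),\\
&m\in L^\infty(0,T;\cH^1)\cap L^2(0,T;H^3(\Omega)\times H^{r_3}(\Gamma)),
\end{align*}
the equations in \eqref{CH} hold almost everywhere, and
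$\frac{\dd}{\dd t}E(u)+b(m,m)=0$ for a.e.\ $t\in(0,T)$.
\end{definition}

\begin{theorem}[Global weak/strong solutions for $\kappa\ge0$]\label{main}
Let $\Omega\subset\mathbb{R}^d$ ($d=2,3$) be any bounded smooth domain, let
$\kappa\ge0$ and $T\in(0,+\infty)$, and assume (\textbf{A1}), (\textbf{A2}).

(1) If (\textbf{A3}) holds, then for every $u_0\in V$ problem
\eqref{CH}--\eqref{mu} has a unique weak solution on $[0,T]$.

(2) For every $u_0\in\VV^3$, problem \eqref{CH}--\eqref{mu} has a unique strong
solution on $[0,T]$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorems 3.1, 3.2]{LW19}, which have the following
additional hypotheses. For $\kappa>0$, part (2) is proved there under either
(\textbf{A3}) or a condition (\textbf{A4}), by which the monotone part of $G'$
dominates that of $F'$. Both fail, for example, when $d=3$, $F(y)=y^6$ and $G=0$.
For $\kappa=0$, both parts are proved there under (\textbf{A3}) and the condition
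$c_{\mathcal R}|\Gamma|^{1/2}|\Omega|^{-1}<1$, where $c_{\mathcal R}$ is the constant
of the inverse trace theorem. In that case it is also assumed that
$\psi_0\in H^1(\Gamma)$ in part (1) and $\psi_0\in H^3(\Gamma)$ in part (2).
\end{remark}

\section{A Reduced Problem: Elimination of the Chemical Potentials}

By Green's formula, the variational form of \eqref{mu} is
\begin{equation}\label{muvar}
a(u,v)+(f(u),v)=(m,v),\qquad\forall\,v\in V.
\end{equation}
Taking $w=Nv$ in \eqref{weak}, we are led to the gradient flow equation of
\cite{GK20}:
\begin{equation}\label{red}
(u_t,v)_*+a(u,v)+(f(u),v)=0,\qquad\forall\,v\in V_0.
\end{equation}
This is the equation that we shall solve. In this section we show, at a fixed time,
that \eqref{muvar} implies spatial regularity and that \eqref{red} gives back
\eqref{weak} and \eqref{muvar}.

\subsection{Results on related elliptic systems}

Put $X=\cH$ and $\sigma=2$ if $\kappa>0$. Put
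$X=L^2(\Omega)\times H^{\frac12}(\Gamma)$ and $\sigma=\frac32$ if $\kappa=0$.
In both cases $V$ and $\cH^1$ embed into $X$, and
\[
r_1=1+\sigma,\qquad r_2=r_3+\sigma.
\]
The first lemma is known (cf.\ \cite[Appendix]{MZ05}); we include its short proof.

\begin{lemma}\label{lin}
Let $h=(h_1,h_2)\in X$, and let $u\in V$ be the solution of $a(u,v)=(h,v)$ for all
$v\in V$. Then $\|u\|_{\VV^2}\le C\|h\|_X$, and almost everywhere
\begin{equation}\label{ell}
-\Delta\phi=h_1\ \text{ in }\Omega,\qquad
-\kappa\Delta_\Gamma\psi+\psi+\dn\phi=h_2\ \text{ on }\Gamma.
\end{equation}
If $h\in\cH^k$ for an integer $k\ge1$, then
$\|u\|_{\VV^{k+\sigma}}\le C\|h\|_{\cH^k}$. The constants depend only on $\Omega$,
$\kappa$ and $k$.
\end{lemma}

\begin{proof}
The choice $v=u$ gives $\|u\|_V\le C\|h\|_{\cH}$. Test functions supported in
$\Omega$ give the first equation in \eqref{ell}, and then (E1) gives the second one,
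both in the sense of distributions. If $\kappa=0$, this is a Robin problem, and we
apply (E2) with $s=0$ or $s=k-\frac12$.

Let $\kappa>0$ and $h\in\cH^k$ with $k\ge0$. For $j=1,\dots,k+1$, we apply (E1), (E3)
and (E2) in turn:
\[
\phi\in H^j(\Omega)\ \Rightarrow\ \dn\phi\in H^{j-\frac32}(\Gamma)
\ \Rightarrow\ \psi\in H^{j+\frac12}(\Gamma)\ \Rightarrow\ \phi\in H^{j+1}(\Omega).
\]
Thus $\phi\in H^{k+2}(\Omega)$, so $\dn\phi\in H^k(\Gamma)$, and (E3) gives
$\psi\in H^{k+2}(\Gamma)$. Each step comes with the corresponding estimate.
\end{proof}

\begin{lemma}\label{nonlin}
Assume (\textbf{A1}), (\textbf{A3}), and let $B$ be a ball in $V$ centered at $0$.
Then
\begin{equation}\label{lip}
\|f(u)-f(v)\|_{\cH}\le C_B\|u-v\|_V,\qquad \|f(u)\|_X\le C_B,
\qquad\forall\,u,v\in B.
\end{equation}
If $u\in B$ and $m\in\cH^1$ satisfy \eqref{muvar}, then \eqref{mu} holds almost
everywhere and
\begin{equation}\label{reg}
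\|u\|_{\VV^{r_1}}\le C_B\big(1+\|m\|_{\cH^1}\big).
\end{equation}
\end{lemma}

\begin{proof}
By (\textbf{A3}) and the Sobolev embeddings, $f'(u)$ is bounded, uniformly for
$u\in B$, in $\cL^3$ if $\kappa>0$ and in $L^3(\Omega)\times L^\infty(\Gamma)$ if
$\kappa=0$. Since $H^1\hookrightarrow L^6$ both in $\Omega$ and on $\Gamma$,
H\"older's inequality applied to
$f(u)-f(v)=\int_0^1f'(v+s(u-v))(u-v)\,\dd s$ gives the first bound in \eqref{lip}.
The second follows by taking $v=0$. When $\kappa=0$, we also use that $G'$ is
Lipschitz and hence maps bounded sets of $H^{\frac12}(\Gamma)$ to bounded sets.

Lemma \ref{lin} with $h=m-f(u)$ now yields \eqref{mu} and
$\|u\|_{\VV^2}\le C_B(1+\|m\|_{\cH^1})$. The same bound on $f'(u)$ gives
\[
\|F''(\phi)\nabla\phi\|_{L^2(\Omega)}+\|G''(\psi)\nabla_\Gamma\psi\|_{L^2(\Gamma)}
\le C_B\|u\|_{\VV^2}.
\]
Hence $\|h\|_{\cH^1}\le C_B(1+\|m\|_{\cH^1})$, and Lemma \ref{lin} with $k=1$ gives
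\eqref{reg}.
\end{proof}

In particular, under (\textbf{A3}) we have $E\in C^1(V)$ with
$E'(u)v=a(u,v)+(f(u),v)$, and $E'$ is Lipschitz on bounded sets.

\subsection{Recovery of the chemical potentials}

\begin{lemma}\label{pot}
Let $g\in Y$ and $u\in V$ with $f(u)\in\cH$ satisfy
$(g,v)_*+a(u,v)+(f(u),v)=0$ for all $v\in V_0$. Then there is $m\in\cH^1$, depending
linearly on $(g,u,f(u))$, such that \eqref{muvar} holds and
\begin{gather}
\langle g,w\rangle+b(m,w)=0\quad\forall\,w\in\cH^1,\qquad b(m,m)=\|g\|_*^2,
\label{m1}\\
\|m\|_{\cH^1}\le C\big(\|g\|_*+\|u\|_V+\|f(u)\|_{\cL^1}\big),\label{m2}
\end{gather}
where $C$ depends only on $\Omega$ and $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{dual}, the functional $\ell(v)=(Ng,v)+a(u,v)+(f(u),v)$ on $V$ vanishes on
$V_0$. Define $\lambda\in K$ by $(\lambda,\xi)=\ell(R\xi)$ for all $\xi\in K$.
For $v\in V$ we have $v-RPv\in V_0$, so
\[
\ell(v)=\ell(RPv)=(\lambda,Pv)=(\lambda,v).
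\]
Thus $m=\lambda-Ng$ satisfies \eqref{muvar}, and \eqref{m1} holds because
$b(\lambda,\cdot)=0$. Finally, $R$ is bounded from the finite-dimensional space $K$
into $V\cap\cL^\infty$, which gives \eqref{m2}.
\end{proof}

\section{Global Well-posedness}

We assume (\textbf{A1}), (\textbf{A2}) throughout this section. In Sections
\ref{sec:est} and \ref{sec:ex} we also assume (\textbf{A3}).

\subsection{The Galerkin scheme and a priori estimates}\label{sec:est}

Choose finite-dimensional spaces
$Z_1\subset Z_2\subset\dots\subset V_0\cap\cL^\infty$ whose union is dense in $V_0$.
Given $u_0\in V$, we look for $u_n(t)\in u_0+Z_n$ such that
\begin{equation}\label{gal}
(u_n',v)_*+E'(u_n)v=0\quad\forall\,v\in Z_n,\qquad u_n(0)=u_0,
\end{equation}
where $u_n'=\partial_tu_n$. In a basis of $Z_n$ that is orthonormal for
$(\cdot,\cdot)_*$, this is a system of ordinary differential equations whose
right-hand side is locally Lipschitz by \eqref{lip}. It has a unique maximal $C^1$
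solution.

\medskip
\textbf{First estimate: the energy.}
The choice $v=u_n'\in Z_n$ gives
\begin{equation}\label{en}
E(u_n(t))+\int_0^t\|u_n'\|_*^2\,\dd\tau=E(u_0).
\end{equation}
Since $F,G\ge-L$, it follows that
\begin{equation}\label{est1}
\frac12\|u_n(t)\|_V^2+\int_0^t\|u_n'\|_*^2\,\dd\tau
\le E_0:=E(u_0)+L(|\Omega|+|\Gamma|).
\end{equation}
In particular, $u_n$ exists for all $t\ge0$.

\medskip
\textbf{Second estimate: the velocity.}
Suppose that $u_0\in\VV^3$. Inserting $u_0$ into \eqref{mu} defines a pair
$m_0\in\cH^1$, and Green's formula gives $E'(u_0)v=(m_0,v)$ for all $v\in V$.
Because $u_n(0)$ equals $u_0$ exactly, \eqref{gal} and \eqref{dual} yield
\[
\|u_n'(0)\|_*^2=-(m_0,u_n'(0))\le b(m_0,m_0)^{\frac12}\|u_n'(0)\|_*.
\]
As $u_0+Z_n\subset\cL^\infty$, the differential equation \eqref{gal} has a $C^1$
right-hand side, so $u_n$ is of class $C^2$. We differentiate \eqref{gal} in time,
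take $v=u_n'$, and use (\textbf{A2}) and \eqref{ehr}:
\[
\frac{\dd}{\dd t}\|u_n'\|_*^2+2\|u_n'\|_V^2=-2\big(f'(u_n)u_n',u_n'\big)
\le2L\|u_n'\|_{\cH}^2\le\|u_n'\|_V^2+\Lambda\|u_n'\|_*^2.
\]
Integrating and using \eqref{est1}, we obtain for all $t\ge0$
\begin{equation}\label{est2}
\|u_n'(t)\|_*^2+\int_0^t\|u_n'\|_V^2\,\dd\tau\le E_1:=b(m_0,m_0)+\Lambda E_0.
\end{equation}

\subsection{Proof of Theorem \ref{main}: existence under the growth condition}
\label{sec:ex}

(1) \textbf{Weak solutions.}
By \eqref{est1}, the functions $u_n-u_0$ are bounded in $H^1(0,T;Y)$ and take their
values in a fixed ball of $V_0$, which is relatively compact in $Y$. By the
Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];Y)$, and weakly in
$H^1(0,T;Y)$, to a limit that we write as $u-u_0$. Thus $u(0)=u_0$, and for every
$t\in[0,T]$,
\[
u_n(t)\to u(t)\ \text{ weakly in $V$ and strongly in $\cH$},\qquad
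\|u(t)\|_V^2\le2E_0.
\]
Moreover $u(t)-u_0\in V_0$, so both masses are conserved.

For each $t$, the sequence $f(u_n(t))$ is bounded in $\cH$ by \eqref{lip} and
converges to $f(u(t))$ in measure, hence weakly in $\cH$. We integrate \eqref{gal} in
time and use dominated convergence to find
\[
(u(t)-u_0,v)_*+\int_0^tE'(u(\tau))v\,\dd\tau=0,\qquad
\forall\,v\in\textstyle\bigcup_nZ_n.
\]
Differentiating this identity for $v$ in a countable dense set, we see that
\eqref{red} holds for a.e.\ $t$.

Lemma \ref{pot} with $g=u_t(t)$, together with \eqref{lip}, now provides
$m\in L^2(0,T;\cH^1)$ satisfying \eqref{weak}, \eqref{muvar} and
$b(m,m)=\|u_t\|_*^2$. Lemma \ref{nonlin} gives \eqref{mu} and
$u\in L^2(0,T;\VV^{r_1})$. Finally, \eqref{enin} follows from \eqref{en} by weak lower
semicontinuity of the norms and Fatou's lemma for the terms containing $F$ and $G$.
Hence $u$ is a weak solution.

\medskip
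(2) \textbf{Strong solutions.}
If $u_0\in\VV^3$, the same limit $u$ inherits from \eqref{est2} the bounds
\begin{equation}\label{ut}
\|u_t\|_{L^\infty(0,T;Y)}^2\le E_1,\qquad\|u_t\|_{L^2(0,T;V_0)}^2\le E_1.
\end{equation}
By \eqref{m2} and \eqref{reg}, the first one gives $m\in L^\infty(0,T;\cH^1)$ and
$u\in L^\infty(0,T;\VV^{r_1})$.

Next, \eqref{weak} is the weak form of $\Delta\mu=\phi_t$, $\dn\mu=0$ and
$\Delta_\Gamma\mu_\Gamma=\psi_t$. Since
$V\hookrightarrow H^1(\Omega)\times H^{r_3-2}(\Gamma)$, the second bound in
\eqref{ut}, (E2) and (E3) give
\[
m\in L^2(0,T;H^3(\Omega)\times H^{r_3}(\Gamma)),
\]
and the equations in \eqref{CH} hold almost everywhere. Furthermore,
$\VV^{r_1}\hookrightarrow\cH^{r_3}$ and $F',G'\in C^3(\mathbb{R})$. The chain rule and
the embedding $H^2\hookrightarrow L^\infty\cap W^{1,6}$, in $\Omega$ and on $\Gamma$,
therefore give $f(u)\in L^\infty(0,T;\cH^{r_3})$. Lemma \ref{lin} with $h=m-f(u)$ and
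$k=r_3$ yields $u\in L^2(0,T;\VV^{r_2})$.

Since $u\in H^1(0,T;V)$ and $E\in C^1(V)$, the choice $v=u_t$ in \eqref{red} gives
\[
\frac{\dd}{\dd t}E(u)=E'(u)u_t=-\|u_t\|_*^2=-b(m,m).
\]
Hence $u$ is a strong solution.

\subsection{Proof of Theorem \ref{main}: removal of the growth condition}

Fix $u_0\in\VV^3$ and put $\rho=1+\|u_0\|_{\cL^\infty}$.

\begin{lemma}\label{sup}
Assume (\textbf{A1})--(\textbf{A3}). The strong solution constructed above satisfies
$\|u(t)\|_{\cL^\infty}\le M_*$ for all $t\in[0,T]$, where $M_*$ depends only on
$\Omega$, $\kappa$, $L$, $u_0$ and the restrictions of $F$, $G$ to $[-\rho,\rho]$.
\end{lemma}

\begin{proof}
Let $M$, $M_1$ denote constants that depend only on the listed quantities. Both $E_0$
and $E_1$ are of this kind. Hence, for a.e.\ $t$, equations \eqref{muvar} and
\eqref{red} hold and $\|u\|_V+\|u_t\|_*\le M$. Fix such a time and set
\[
\beta=f(u)-f(0)+Lu.
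\]
By (\textbf{A2}), $\beta\ge0$ where $u\ge0$, and $\beta\le0$ where $u\le0$.

We first bound $m$. The choice $v=u-u_0\in V_0$ in \eqref{red} gives
\[
(\beta,u-u_0)=-(u_t,u-u_0)_*-a(u,u-u_0)+(Lu-f(0),u-u_0)\le M.
\]
Where $|u|>\rho$, the difference $u-u_0$ has the sign of $u$ and modulus at least $1$,
so $\beta\cdot(u-u_0)\ge|\beta|$. Elsewhere, $|\beta|$ and $|u-u_0|$ are at most $M$.
Therefore $\|\beta\|_{\cL^1}\le M$, so $\|f(u)\|_{\cL^1}\le M$, and \eqref{m2} gives
$\|m\|_{\cH^1}\le M$.

Now let $z\in V$ solve $a(z,v)=(m-f(0)+Lu,v)$ for all $v\in V$. The datum is bounded
by $M$ in $X$, so Lemma \ref{lin} gives $\|z\|_{\cL^\infty}\le M_1$. Subtracting this
equation from \eqref{muvar}, we get
\[
a(u-z,v)+(\beta,v)=0,\qquad\forall\,v\in V.
\]
Take $v=(\zeta,\eta)=(u-z-M_1)^+\in V$. Where $v>0$ we have $u>z+M_1\ge0$, so
$(\beta,v)\ge0$. Consequently,
\[
0\ge a(u-z,v)=\|v\|_V^2+M_1\int_\Gamma\eta\,\dd S\ge\|v\|_V^2.
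\]
Thus $v=0$ and $u\le2M_1$. The same argument applied to $(-u,-z,-\beta)$ gives
$u\ge-2M_1$. Since $u\in C([0,T];V)$, the bound $M_*=2M_1$ holds for every $t$.
\end{proof}

Suppose now that $F$ and $G$ satisfy only (\textbf{A1}), (\textbf{A2}). Let $M_*$ be
the constant of Lemma \ref{sup} determined by $\Omega$, $\kappa$, $L$, $u_0$ and their
restrictions to $[-\rho,\rho]$, and put $J=\max\{\rho,M_*\}$. Choose
$\chi\in C_c^\infty(\mathbb{R})$ with $0\le\chi\le1$ and $\chi=1$ on $[-J-1,J+1]$.
Choose $\theta\in C^\infty(\mathbb{R})$ with $\theta=0$ on $[-J,J]$,
$0\le\theta''\le1$, and $\theta''(y)=1$ for $|y|\ge J+1$; then $\theta\ge0$. Set
\[
\widehat F=\chi F+\|(\chi F)''\|_{L^\infty(\mathbb{R})}\,\theta,\qquad
\widehat G=\chi G+\|(\chi G)''\|_{L^\infty(\mathbb{R})}\,\theta.
\]
We have $\widehat F=F$ on $[-J,J]$ and $\widehat F\ge-L$ on $\mathbb{R}$. The function
$\widehat F''$ is bounded, is at least $-L$ on $[-J-1,J+1]$, and is nonnegative
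elsewhere. The same holds for $\widehat G$. Hence $\widehat F$, $\widehat G$ satisfy
(\textbf{A1})--(\textbf{A3}) with the same $L$, and Section \ref{sec:ex} provides a
strong solution for these potentials. By Lemma \ref{sup} it takes its values in
$[-J,J]$, so it is a strong solution for $F$, $G$.

\subsection{Proof of Theorem \ref{main}: continuous dependence and uniqueness}

Here (\textbf{A3}) is not needed. Let $u_1$, $u_2$ be weak solutions with
$Pu_1(0)=Pu_2(0)$, and put $\bar u=u_1-u_2$, $\bar m=m_1-m_2$. Taking $w\in K$ in
\eqref{weak} shows that $\bar u\in H^1(0,T;Y)$ and that $\bar u(t)\in V_0$.
For a.e.\ $t$ we have $u_i(t)\in\VV^2\subset\cL^\infty$, so \eqref{mu} implies
\eqref{muvar}. With $w=N\bar u$ in \eqref{weak}, assumption (\textbf{A2}) and
\eqref{ehr} give
\begin{align*}
\frac{\dd}{\dd t}\|\bar u\|_*^2=-2(\bar m,\bar u)
&=-2\|\bar u\|_V^2-2\big(f(u_1)-f(u_2),\bar u\big)\\
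&\le-2\|\bar u\|_V^2+2L\|\bar u\|_{\cH}^2
\le-\|\bar u\|_V^2+\Lambda\|\bar u\|_*^2.
\end{align*}
By Gronwall's lemma,
\[
\|\bar u(t)\|_*^2+\int_0^t\|\bar u\|_V^2\,\dd\tau
\le e^{\Lambda t}\|\bar u(0)\|_*^2,\qquad\forall\,t\in[0,T].
\]
Weak solutions, and hence strong solutions, are therefore unique. This proves
Theorem \ref{main}. \hfill$\square$

\end{document}
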